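\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\df}{\,\mathrm{d}}

\begin{document}

\title[Adjust, Don't Perturb]{Adjust, Don't Perturb:\\
A Short Proof that Perfect Compromise Equilibria Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schlag and Zapechelnyuk that every
finite extensive-form game with finitely many priors has a perfect compromise
equilibrium. Actions and beliefs are adjusted by the same explicit rule, which
adds weight and renormalizes. The rule is continuous and its fixed points are
the equilibria. So one application of Brouwer's theorem suffices. No perturbed
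games, limits of equilibria, or earlier results on equilibrium existence are
used.

\bigskip
\noindent\emph{JEL Classification:} C62, C72, D81
\end{abstract}

\maketitle

\section{Introduction}

Players who face ambiguity may entertain several priors. Each prior leads to
its own posterior, and each posterior may call for a different action. In a
\emph{perfect compromise equilibrium} (PCE), a concept due to \citet{SZ}, a
player settles this conflict by making the largest of her losses under these
posteriors as small as possible. Their main theorem states that every finite
game has a PCE.

The obstacle to proving this is Bayes' rule. It divides by the probability of
reaching an information set, and this probability can be zero. So beliefs
cannot in general be written as a continuous function of strategies. Schlag and
Zapechelnyuk get around the obstacle in four steps. They force the players to
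tremble. They obtain continuity of losses in the perturbed game from the
Maximum Theorem. They build an auxiliary game with nonstandard interim payoffs
and appeal to an existence proof for sequential equilibrium. Finally, they let
the trembles vanish and check that a limit point is a PCE.

In this paper we replace these steps by one continuous map. It takes a strategy
profile together with a belief system and adjusts both.

Beliefs are adjusted by adding, to the current belief in each node, the
probability that this node is reached, and then renormalizing. The divisor is
at least one. If the information set is reached, only the Bayesian posterior
stays put. If it is not reached, every belief stays put. This is precisely the
consistency that PCE asks for.

Actions are adjusted by adding, to the current mixed action, all mixed actions
that are better compromises, each weighted by how much better it is, and then
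renormalizing. Only a best compromise stays put. The reason is that every
better compromise earns more under the belief that makes the current action
look worst. Hence the current action cannot be their average.

Brouwer's theorem yields a point at which nothing moves. This point is a PCE.
The complete argument takes less than a page.

\vspace{6pt}
\noindent\textbf{Related Literature.} The model and the theorem belong to
\citet{SZ}. The proof outlined above is in Appendix A.1 of the arXiv version of
their paper, and we know of no other. It follows the trembling-hand route of
\citet{Selten} and \citet{KW}, and refers to \citet{CT} for existence in the
auxiliary game. Sequential equilibria under other models of ambiguity are
studied by \citet{HKM} and \citet{Pahlke}.

Adding gains to a mixed action and renormalizing is the idea of \citet{Nash}.
He needs only the gains of pure actions. We need those of mixed actions too, as
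a compromise may be improved by a mixed action and by no pure one. Versions of
Nash's construction for a continuum of strategies appear in \citet{BC} and, as
a dynamic, in \citet{HOR}. Our adjustment of actions is of this kind.
\citet{Geanakoplos} applies Brouwer's theorem to concave games through a
different map.

Treating beliefs as part of an equilibrium goes back to \citet{KW}. Closest to
our treatment are \citet{CD}, who write Bayes' rule with its denominator
cleared in order to characterize Nash equilibria in behavioral strategies, and
prove their existence, in games with a single prior. Our contribution is to
observe that this form of Bayes' rule is the fixed-point condition of Nash's
map when reach probabilities take the place of gains, and that one such map
therefore delivers both requirements of PCE.

Section \ref{s:pce} states the theorem, comments on the method, and gives an
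example. Section \ref{s:concl} offers closing remarks. Appendix A contains the
proofs.

\section{Perfect Compromise Equilibrium}\label{s:pce}

\subsection{Formal Setting}\label{s:setup}

We recall the model of \citet{SZ} in slightly lighter notation. Finitely many
players move in a finite game tree with perfect recall. The only move of nature
is at the root, where it selects a state from a finite set $\Omega$. Player $i$
has a payoff at each terminal node and a nonempty finite set of priors
$\Pi_i\subset\Delta(\Omega)$. Priors need not be shared, nor have full support.

Let $\Phi$ be the collection of the players' information sets. Whenever we
speak of $\phi\in\Phi$, the player who moves there is called $i$, and $A_\phi$
is her finite set of actions. A strategy profile $s$ lists a mixed action
$s_\phi\in\Delta(A_\phi)$ for every $\phi$. A belief system $\beta$ lists a
belief $\beta_\phi(\pi)\in\Delta(\phi)$ for every $\phi$ and every
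$\pi\in\Pi_i$. This belief assigns probability $\beta_\phi(h|\pi)$ to the node
$h\in\phi$.

Write $P(h|\pi,s)$ for the product of the probabilities that $\pi$ and $s$ give
to the moves on the path to $h$. Then $P(\phi|\pi,s)=\sum_{h\in\phi}P(h|\pi,s)$
is the probability of reaching $\phi$.

\begin{definition}
A belief system $\beta$ is \emph{consistent under $s$} if
$\beta_\phi(h|\pi)=P(h|\pi,s)/P(\phi|\pi,s)$ for all $\phi\in\Phi$,
$\pi\in\Pi_i$, and $h\in\phi$ such that $P(\phi|\pi,s)>0$.
\end{definition}

If $P(\phi|\pi,s)=0$, then $P(h|\pi,s)=0$ for all $h\in\phi$. So consistency is
equivalent to
\begin{equation}\label{e:bayes}
P(\phi|\pi,s)\,\beta_\phi(h|\pi)=P(h|\pi,s)
\quad\text{for all $\phi\in\Phi$, $\pi\in\Pi_i$, $h\in\phi$.}
\end{equation}

We turn to choices. Let $v(h,a,s)$ be player $i$'s expected payoff if she takes
action $a$ at node $h$ and all later moves, including her own, follow $s$.
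Under a belief $b\in\Delta(\phi)$, a mixed action $x\in\Delta(A_\phi)$ earns
\[
\bar u_\phi(x|s,b)=\sum_{h\in\phi}\sum_{a\in A_\phi}b(h)\,x(a)\,v(h,a,s).
\]
This is a polynomial in $(x,s,b)$ that is linear in $x$. The \emph{loss} of $x$
under $b$ is the amount by which it falls short of the highest payoff available
at $\phi$ under $b$. By linearity, a pure action attains that payoff. So the
\emph{maximum loss} of $x$ across the player's beliefs is
\begin{equation}\label{e:loss}
l_\phi(x|s,\beta)=\max_{\pi\in\Pi_i}\Big(\max_{a\in A_\phi}
\bar u_\phi(a|s,\beta_\phi(\pi))-\bar u_\phi(x|s,\beta_\phi(\pi))\Big).
\end{equation}
A \emph{best compromise} at $\phi$ under $(s,\beta)$ is a minimizer of
$l_\phi(\cdot|s,\beta)$ on $\Delta(A_\phi)$.

\begin{definition}
A \emph{perfect compromise equilibrium} is a pair $(s,\beta)$ in which $\beta$
is consistent under $s$ and every $s_\phi$ is a best compromise at $\phi$ under
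$(s,\beta)$.
\end{definition}

\begin{theorem}[Schlag and Zapechelnyuk]\label{t:exist}
Every game of this form has a perfect compromise equilibrium.
\end{theorem}

We prove the theorem in Appendix \ref{a:exist}. The only result invoked is the
theorem of \citet{Brouwer}: a continuous map from a nonempty, compact, convex
subset of a Euclidean space into itself has a fixed point.

\subsection{Discussion}

We comment on the scope of the method. None of this is needed for the proof.

\smallskip\noindent\textbf{Degenerate Priors.} Many applications of PCE use
priors that are concentrated on one state. Such a prior may rule out every
state that leads to a given information set. Bayes' rule is then silent even if
all players tremble, so a proof by trembles needs a separate convention for
these beliefs. Our proof makes no case distinction, as it never asks whether an
information set is reached.

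\smallskip\noindent\textbf{Trembles.} The original argument has a by-product
that is not part of the theorem. Its equilibrium is a limit of completely mixed
profiles with consistent beliefs. This refinement is not lost.

\begin{proposition}\label{p:trembles}
Some PCE is the limit of a sequence of pairs $(\hat s^k,\beta^k)$ in which
$\hat s^k$ is completely mixed and $\beta^k$ is consistent under $\hat s^k$.
\end{proposition}

The few extra lines are in Appendix \ref{a:trembles}.

\smallskip\noindent\textbf{Maximin Utility.} Delete the term
$\max_{a}\bar u_\phi(a|s,\beta_\phi(\pi))$ from \eqref{e:loss}. A player then
maximizes her lowest expected payoff at each information set. The proofs apply
to this criterion unchanged.

\smallskip\noindent\textbf{Correspondences.} Equation \eqref{e:bayes} also
permits a set-valued version of the argument. Assign to $(s,\beta)$ all pairs
$(s',\beta')$ such that $\beta'$ is consistent under $s$ and every $s'_\phi$ is
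a best compromise under $(s,\beta)$. Both \eqref{e:bayes} and \eqref{e:loss}
involve only continuous functions, the former is linear in beliefs, and the
latter is convex in $x$. So this correspondence has a closed graph and nonempty
convex values, and it has a fixed point by \citet{Kakutani}. We prefer the
explicit map because it rests on the more basic theorem.

\subsection{Example}

A small game shows why beliefs have to be adjusted together with actions. There
is a single state, so best compromises are best responses. Player 1 can stay
out and receive $2/3$. Or she can hide on the left or on the right. If she
hides, player 2 guesses the side. A correct guess pays $1$ to player 2 and $0$
to player 1. A wrong guess reverses these payoffs.

Let $p$ and $q$ be the probabilities of hiding on the left and on the right,
and let $b$ be player 2's belief in the left node. The Bayesian posterior
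$p/(p+q)$ has no continuous extension to $p=q=0$. Our adjustment
\[
b\ \longmapsto\ \frac{b+p}{1+p+q}
\]
is continuous everywhere, and it leaves $b$ unchanged if and only if
$(p+q)b=p$.

Suppose that $b>1/2$ in an equilibrium. Then player 2 guesses left, so player 1
hides on the right, so $b=0$, a contradiction. By symmetry $b=1/2$, and hence
$p=q$. Player 1's payoffs from the two sides sum to one, so they cannot both be
at least $2/3$. Thus $p=q=0$. Player 2's information set is never reached in
equilibrium, and yet only one belief there will do. An arbitrary default belief
would fail, whereas the fixed point selects the right one.

\section{Conclusion}\label{s:concl}

PCE leaves beliefs free wherever Bayes' rule is silent. This freedom is what
makes existence easy. It turns consistency into the fixed-point condition of a
continuous adjustment, of the same form as the one that Nash used for actions.
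Existence of PCE then follows from Brouwer's theorem as directly as existence
of Nash equilibrium does.

\section*{Appendix A. Proofs.}
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}

\subsection{Proof of Theorem \ref{t:exist}}\label{a:exist}

The set $X$ of all pairs $(s,\beta)$ is a finite product of simplices, so it is
nonempty, compact, and convex. Given $(s,\beta)\in X$, define the \emph{gain}
of a mixed action $x$ at $\phi$ by
\[
g_\phi(x)=\max\big\{l_\phi(s_\phi|s,\beta)-l_\phi(x|s,\beta),\,0\big\}.
\]
Map $(s,\beta)$ to the pair $(s',\beta')$ given by
\begin{equation}\label{e:map}
s'_\phi=\frac{s_\phi+\int g_\phi(x)\,x\df x}{1+\int g_\phi(x)\df x},
\qquad
\beta'_\phi(h|\pi)=\frac{\beta_\phi(h|\pi)+P(h|\pi,s)}{1+P(\phi|\pi,s)},
\end{equation}
where the integrals are with respect to the uniform probability distribution on
$\Delta(A_\phi)$. In each formula the numerator is nonnegative, and its sum
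over the actions or the nodes at $\phi$ equals the denominator. So
$(s',\beta')\in X$. The map is continuous, because $P$ is a polynomial and, by
\eqref{e:loss}, the gain is continuous in $(x,s,\beta)$ on a compact set. By
Brouwer's theorem there is a fixed point $(s,\beta)$.

Clear the denominators in \eqref{e:map} at this fixed point. The second formula
becomes \eqref{e:bayes}, so $\beta$ is consistent under $s$. The first becomes
\begin{equation}\label{e:mean}
\int g_\phi(x)\,(x-s_\phi)\df x=0.
\end{equation}

Fix $\phi$, and let $b$ be one of the beliefs $\beta_\phi(\pi)$ under which the
loss of $s_\phi$ is largest. Under $b$, the loss of $s_\phi$ equals
$l_\phi(s_\phi|s,\beta)$ and the loss of any $x$ is at most
$l_\phi(x|s,\beta)$. Subtracting gives
\[
l_\phi(s_\phi|s,\beta)-l_\phi(x|s,\beta)\le
\bar u_\phi(x|s,b)-\bar u_\phi(s_\phi|s,b).
\]
Multiply by $g_\phi(x)\ge0$ and integrate to obtain
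\[
\int g_\phi(x)^2\df x\le
\int g_\phi(x)\big(\bar u_\phi(x|s,b)-\bar u_\phi(s_\phi|s,b)\big)\df x=0,
\]
where the equality holds by \eqref{e:mean} and the linearity of $\bar u_\phi$
in $x$. Since $g_\phi$ is continuous, it vanishes on all of $\Delta(A_\phi)$.
This says that $s_\phi$ is a best compromise. Hence $(s,\beta)$ is a PCE.
\qed

\subsection{Proof of Proposition \ref{p:trembles}}\label{a:trembles}

For an integer $k\ge1$, let $t_k(s)$ be the completely mixed profile that at
each $\phi$ follows $s_\phi$ with probability $1-1/k$ and otherwise picks an
action uniformly. In the second formula of \eqref{e:map}, replace
$P(\cdot|\pi,s)$ by $P(\cdot|\pi,t_k(s))$. The argument of Appendix
\ref{a:exist} yields a pair $(s^k,\beta^k)$ such that $\beta^k$ is consistent
under $\hat s^k=t_k(s^k)$ and
\[
l_\phi(s^k_\phi|s^k,\beta^k)\le l_\phi(x|s^k,\beta^k)
\quad\text{for all $\phi\in\Phi$ and $x\in\Delta(A_\phi)$.}
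\]
Along a subsequence, $(s^k,\beta^k)$ converges to some $(s,\beta)\in X$, and
then so does $(\hat s^k,\beta^k)$. By continuity, these inequalities and the
equations \eqref{e:bayes} for $(\hat s^k,\beta^k)$ pass to the limit. So
$(s,\beta)$ is a PCE.
\qed

\begin{thebibliography}{99}

\bibitem[Becker and Chakrabarti(2005)]{BC}
Becker, R.~A., and S.~K. Chakrabarti. 2005. ``Satisficing Behavior, Brouwer's
Fixed Point Theorem and Nash Equilibrium.'' \emph{Economic Theory} 26: 63--83.

\bibitem[Brouwer(1911)]{Brouwer}
Brouwer, L.~E.~J. 1911. ``\"Uber Abbildung von Mannigfaltigkeiten.''
\emph{Mathematische Annalen} 71: 97--115.

\bibitem[Cao and Dang(2025)]{CD}
Cao, Y., and C. Dang. 2025. ``A Characterization of Nash Equilibrium in
Behavioral Strategies through Local Sequential Rationality.'' arXiv:2504.00529.

\bibitem[Chakrabarti and Topolyan(2016)]{CT}
Chakrabarti, S.~K., and I. Topolyan. 2016. ``An Extensive Form-Based Proof of
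the Existence of Sequential Equilibrium.'' \emph{Economic Theory Bulletin} 4:
355--365.

\bibitem[Geanakoplos(2003)]{Geanakoplos}
Geanakoplos, J. 2003. ``Nash and Walras Equilibrium via Brouwer.''
\emph{Economic Theory} 21: 585--603.

\bibitem[Hanany, Klibanoff and Mukerji(2020)]{HKM}
Hanany, E., P. Klibanoff, and S. Mukerji. 2020. ``Incomplete Information Games
with Ambiguity Averse Players.'' \emph{American Economic Journal:
Microeconomics} 12(2): 135--187.

\bibitem[Hofbauer, Oechssler and Riedel(2009)]{HOR}
Hofbauer, J., J. Oechssler, and F. Riedel. 2009. ``Brown--von Neumann--Nash
Dynamics: The Continuous Strategy Case.'' \emph{Games and Economic Behavior}
65: 406--429.

\bibitem[Kakutani(1941)]{Kakutani}
Kakutani, S. 1941. ``A Generalization of Brouwer's Fixed Point Theorem.''
\emph{Duke Mathematical Journal} 8: 457--459.

\bibitem[Kreps and Wilson(1982)]{KW}
Kreps, D.~M., and R. Wilson. 1982. ``Sequential Equilibria.''
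\emph{Econometrica} 50: 863--894.

\bibitem[Nash(1951)]{Nash}
Nash, J. 1951. ``Non-Cooperative Games.'' \emph{Annals of Mathematics} 54:
286--295.

\bibitem[Pahlke(2022)]{Pahlke}
Pahlke, M. 2022. ``Dynamic Consistency in Incomplete Information Games with
Multiple Priors.'' \emph{Games and Economic Behavior} 133: 85--108.

\bibitem[Schlag and Zapechelnyuk(2024)]{SZ}
Schlag, K.~H., and A. Zapechelnyuk. 2024. ``Compromise, Don't Optimize:
Generalizing Perfect Bayesian Equilibrium to Allow for Ambiguity.''
\emph{Journal of Political Economy Microeconomics} 2: 77--128. Preprint
arXiv:2003.02539, first posted in 2020.

\bibitem[Selten(1975)]{Selten}
Selten, R. 1975. ``Reexamination of the Perfectness Concept for Equilibrium
Points in Extensive Games.'' \emph{International Journal of Game Theory} 4:
25--55.

\end{thebibliography}

\end{document}
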